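\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\one{\mathfrak 1}
\newcommand\Q{\mathcal Q}
\newcommand\W{\mathcal W}
\newcommand\E{\mathcal E}
\newcommand\LW{\mathcal L^{\W}}
\newcommand\LC{\mathcal L^{\mathbb C}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\ctrl{\mathsf{ctrl}}
\newcommand\case{\mathsf{case}}
\newcommand\id{\mathrm{id}}
\newcommand\BQP{\mathsf{BQP}}
\newcommand\NP{\mathsf{NP}}
\newcommand\lra{\longrightarrow}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

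\title{Linear proofs without causal order compile to\\ polynomial-size quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove a compilation theorem for a proof language of intuitionistic linear
  logic with superposition. The language has functions of all orders, quantum
  conditionals whose branches share functions, orthogonal sums over data, and
  any finite set of process matrices as constants, including those that violate
  causal inequalities. Its proofs are translated to quantum circuits in
  polynomial time, so it decides exactly $\BQP$. The restriction of orthogonal
  sums to data is needed: once their branches may share one function, black-box
  compilation requires exponential size.
\end{abstract}

\section{Introduction}

\subsection{Orthogonal sums}

The $\LC$-calculus of D\'iaz-Caro and Dowek \cite{DD} is the proof language of
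intuitionistic multiplicative additive linear logic, extended with complex
scalars and with the rule
\[
  \frac{\Gamma\vdash t:A\qquad\Gamma\vdash u:A}{\Gamma\vdash t+u:A}\ \mbox{\footnotesize sum}
\]
Its proofs express linear maps. It was designed as a step towards a logic whose
proofs are quantum programs, and its authors suggest reaching unitarity by
allowing this rule only when $t$ and $u$ are orthogonal.

More than unitarity is expected from a quantum programming language. A quantum
computer should also be able to run a proof in time polynomial in its size.
This paper is about this second requirement.

Two features of the rule sum stand in the way. First, it forgets which premise
was used. If $t$ and $u$ are isometries with orthogonal ranges, then
$\ket0\otimes x\mapsto tx$, $\ket1\otimes x\mapsto ux$ is an isometry. A circuit
can apply $t$ or $u$ under the control of a qubit, but it must then reset this
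qubit, for instance by running a branch backwards. Second, the rule is additive.
A function in $\Gamma$ occurs in both premises, so cut elimination copies it,
and the normal form of a proof can be exponentially larger than the proof.

\subsection{Processes}

A third obstacle appears at higher order. Consider a linear map of type
\[
  (I_1\multimap O_1)\otimes\dots\otimes(I_r\multimap O_r)\otimes P\multimap F
\]
that sends isometries to isometries, even when they also act on other systems.
Such a map is called a \emph{process}, and it need not call its arguments in any
definite order. The quantum switch \cite{switch} calls them in a superposition
of two orders. The process of Oreshkov, Costa and Brukner \cite{OCB} violates a
causal inequality, so it is not even a circuit with quantum control of the order
of the calls \cite{QCQC}. Hardy asked whether the absence of causal order gives
computational power beyond $\BQP$ \cite{Hardy}. For a programming language, the
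question is what happens when such processes are added as constants.

A process of fixed size can be simulated by a postselection of constant
probability \cite{AGB}. With amplitude amplification, it can therefore be
simulated by calling its arguments, and their inverses, a constant number of
times. But these arguments contain processes in turn, so a nesting of depth $d$
costs a factor exponential in $d$. Nor can the arguments be tabulated, as they
exchange any number of qubits with the rest of the program.

We show that all three obstacles can be overcome together. For each finite set
$\W$ of processes, we define a fragment $\LW$ of the $\LC$-calculus. It has these
processes as constants, $\lambda$-abstraction at all orders, quantum conditionals
in any context, and orthogonal sums in contexts of data. Our main result is that
its proofs compile to quantum circuits in polynomial time
(Theorem~\ref{compilation}). Thus, no finite set of process matrices increases
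the power of a quantum computer, however its elements are nested and controlled.
We also show that orthogonal sums cannot be extended to contexts containing a
function (Theorem~\ref{lower}).

The compiler does not follow the evaluation of the proof. It turns the proof into
a sparse system of linear equations, which the circuit solves. The advantage of
equations is that an unknown may be constrained without being computed. This lets
us treat a process in such a way that its largest argument appears once, with no
amplification of norms or errors. Only the smaller arguments are repeated.

\subsection{Related work}

Orthogonality conditions go back to QML \cite{QML}, a first-order language with a
syntactic criterion and a compiler to circuits. Lambda-$S_1$ \cite{S1} and PUNQ
\cite{PUNQ} are higher-order languages that ensure unitarity through
orthogonality. PUNQ also ensures polynomial-time normalisation, which does not by
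itself bound the size of a circuit. The cost of compiling quantum branching is
studied in \cite{HPS,Qunity}.

Several recent calculi combine higher-order functions with quantum control
\cite{HT1,HT2,BPP,Granthi,IULL}, and some of them come with a translation to
circuits. Our quantum conditional is of the same kind as theirs. As far as we
know, none of them has arbitrary processes as constants, and no polynomial bound
was known for a language that does.

The complexity of processes was first studied by Ara\'ujo, Gu\'erin and Baumeler
\cite{AGB}. They showed that logarithmically many slots of bounded dimension give
no more than $\BQP$, and that one family of non-causal processes can be simulated
with constant overhead. Our theorem allows polynomially many nested occurrences
of arbitrary fixed processes. In the other direction, Shmueli \cite{Shmueli}
showed that processes of growing size, each described by a circuit, solve all of
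$\NP$, and that pure ones solve the unique-sink orientation problem. Our theorem
shows that such power cannot come from composing a fixed stock of processes,
unless these problems have efficient quantum algorithms.

The proof borrows several ideas. Lemma~\ref{oneslot} is the algebraic core of the
realisation theorem for one-slot supermaps \cite{supermaps}. The two bounds of
Definition~\ref{system} are akin to the two witness sizes of a span program
\cite{Reichardt}, and they compose without loss, as in state conversion
\cite{LMRSS} and transducers \cite{BJY}. The systems are solved by quantum linear
algebra \cite{HHL,GSLW}. Treating the largest subterm apart is the heavy path
method \cite{ST}. The lower bound goes through index erasure, whose algorithmic
consequences are known \cite{ATS}.

\subsection{Outline of the paper}

Section~\ref{seccalculus} defines the $\LW$-calculus and proves that its proofs
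between data propositions express isometries. Section~\ref{secsystems} introduces
linear systems and their cost, and shows how to turn them into circuits.
Section~\ref{seccompilation} associates a system of polynomial cost to each proof
and proves the compilation theorem. Section~\ref{seclower} proves the lower bound
for orthogonal sums that share a function.

\section{The \texorpdfstring{$\LW$}{L-W}-calculus}
\label{seccalculus}

\subsection{Propositions and processes}

The propositions and the \emph{data propositions} are
\[
  A=\one\mid\Q\mid A\otimes A\mid A\multimap A
  \qquad\qquad
  D=\one\mid\Q\mid D\otimes D
\]
We interpret $\one$ by $\mathbb C$, $\Q$ by $\mathbb C^2$, $\otimes$ by the tensor
product, and $\multimap$ by the space of linear maps. We identify a data
proposition with its Hilbert space, which has a computational basis. All spaces
are finite-dimensional, and norms of maps are operator norms. We often leave
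permutations of tensor factors implicit.

\begin{definition}[Process]\label{process}
  Let $r\geq0$, let $P,F,I_1,O_1,\dots,I_r,O_r$ be data propositions, and let
  \[
    w:P\otimes I_1\otimes O_1\otimes\dots\otimes I_r\otimes O_r\to F
  \]
  be linear. Put $\omega_j=\sum_i\ket i\otimes\ket i\in I_j\otimes I_j$. Given
  Hilbert spaces $X_j$, $Y_j$ and linear maps $g_j:I_j\otimes X_j\to O_j\otimes Y_j$,
  the map
  \[
    W[g_1,\dots,g_r]:P\otimes X_1\otimes\dots\otimes X_r\to
    F\otimes Y_1\otimes\dots\otimes Y_r
  \]
  tensors its input with $\omega_1,\dots,\omega_r$, applies each $g_j$ to the
  second half of $\omega_j$ and to $X_j$, and applies $w$ to $P$, to the first
  halves, and to the $O_j$. We call $W$ a \emph{process with $r$ slots} if
  $W[g_1,\dots,g_r]$ is an isometry whenever all the $g_j$ are.
\end{definition}

A process with no slot is an isometry, such as a gate or the preparation of a
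qubit. Every process matrix on qubits, with or without a global past and future
\cite{OCB,AFNB}, gives a process: write it as $\sum_k\ket{w_k}\bra{w_k}$ and add
to $F$ a register holding $k$. This does not require the process matrix to be
purifiable in the sense of \cite{AFNB}. The spaces $Y_j$ allow any channel to be
put in a slot, through its Stinespring dilation.

From now on, $\W$ is a fixed finite set of processes. We assume that $k$ digits
of their coefficients can be computed in time polynomial in $k$.

\subsection{Syntax}

The proof-terms and the constants are
\begin{align*}
  t&=x\mid\star\mid\delta_\one(t,u)\mid\lambda x.t\mid t\,u\mid t\otimes u
     \mid\delta_\otimes(t,xy.u)\mid c\\
  c&=W_{D_1,\dots,D_r}\mid\ctrl(t,u)\mid\case(t,u)
\end{align*}
where $W\in\W$. The deduction rules are those of Figure~\ref{rules}. The letters
$D,D',D_j$ always denote data propositions, while $A,B,C$ are arbitrary. Each
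constant is written with its proposition, which counts in the \emph{size} of a
term.

\begin{figure}[t]
\[
  \frac{}{x:A\vdash x:A}\qquad
  \frac{}{\vdash\star:\one}\qquad
  \frac{\Gamma\vdash t:\one\quad\Delta\vdash u:A}{\Gamma,\Delta\vdash\delta_\one(t,u):A}\qquad
  \frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\multimap B}
\]
\[
  \frac{\Gamma\vdash t:A\multimap B\quad\Delta\vdash u:A}{\Gamma,\Delta\vdash t\,u:B}\qquad
  \frac{\Gamma\vdash t:A\quad\Delta\vdash u:B}{\Gamma,\Delta\vdash t\otimes u:A\otimes B}
\]
\[
  \frac{\Gamma\vdash t:A\otimes B\quad\Delta,x:A,y:B\vdash u:C}
       {\Gamma,\Delta\vdash\delta_\otimes(t,xy.u):C}
\]
\[
  \frac{W\in\W}
  {\vdash W_{D_1,\dots,D_r}:
   \Big(\bigotimes_{j}(I_j\multimap O_j\otimes D_j)\Big)\otimes P
   \multimap F\otimes\bigotimes_{j}D_j}
\]
\[
  \frac{\vdash t:A\multimap D\quad\vdash u:A\multimap D}
       {\vdash\ctrl(t,u):\Q\otimes A\multimap\Q\otimes D}\qquad
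  \frac{\vdash t:D'\multimap D\quad\vdash u:D'\multimap D\quad\sem t^\dagger\sem u=0}
       {\vdash\case(t,u):\Q\otimes D'\multimap D}
\]
\caption{The deduction rules of the $\LW$-calculus.\label{rules}}
\end{figure}

A proof $t$ denotes a linear map $\sem t$ from the tensor product of its context
to its conclusion. The multiplicative rules have their usual interpretation. The
constant $W_{D_1,\dots,D_r}$ sends $g_1\otimes\dots\otimes g_r\otimes p$ to
$W[g_1,\dots,g_r]\,p$, and
\[
  \sem{\ctrl(t,u)}=\ket0\bra0\otimes\sem t+\ket1\bra1\otimes\sem u
  \qquad\qquad
  \sem{\case(t,u)}=\bra0\otimes\sem t+\bra1\otimes\sem u
\]

The side condition of $\case$ is semantic. Our results therefore apply to any
sound criterion of orthogonality, and the compiler needs no evidence for it.
Without $\case$, all the rules are syntactic and derivations can be checked in
polynomial time.

\begin{remark}
  This calculus is a fragment of the $\LC$-calculus, with its interpretation in
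  vector spaces \cite{sup}. Let $\Q$ be the additive conjunction of $\one$ with
  itself, and let $\pi_0$ and $\pi_1$ be the two projections. Then $\case(t,u)$
  abbreviates
  \[
    \lambda z.\,\delta_\otimes\big(z,\,qa.\ \delta_\one(\pi_0\,q,\,t\,a)+\delta_\one(\pi_1\,q,\,u\,a)\big)
  \]
  The constant $\ctrl(t,u)$ is the same sum, with the branches tagged by $\ket0$
  and $\ket1$. A process is a linear combination of proofs that apply each
  argument to a basis vector and project the result.

  The premises of $\ctrl$ and $\case$ are closed only for convenience. Given
  $\Gamma\vdash t:D$ and $\Gamma\vdash u:D$, one abstracts both proofs over the
  tensor product of $\Gamma$, and passes $\Gamma$ once, as an argument. This
  increases the size of a derivation polynomially. In particular, applying
  $\case$ to a qubit in the state $\alpha\ket0+\beta\ket1$ gives the orthogonal sum
  $\alpha t+\beta u$.
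\end{remark}

\begin{example}
  Let $A=(D\multimap D)\otimes(D\multimap D)\otimes D$. Let $t$ send
  $f\otimes g\otimes x$ to $g\,(f\,x)$, and let $u$ send it to $f\,(g\,x)$. Then
  $\ctrl(t,u)$ is the quantum switch on $D$.
\end{example}

\subsection{Unfolding}

We never compute the normal form of a proof. We only need to explore it locally.
A \emph{job} is a proof $x_1:\Q,\dots,x_n:\Q\vdash t:D$. The values and the
evaluation contexts are
\begin{align*}
  v&=x\mid\star\mid v\otimes v\mid\lambda x.t\mid c\\
  \E&=\_\mid\E\,u\mid v\,\E\mid\E\otimes u\mid v\otimes\E
      \mid\delta_\one(\E,u)\mid\delta_\otimes(\E,xy.u)
\end{align*}
We reduce jobs with the following rules, applied in evaluation contexts:
\[
  (\lambda x.t)\,v\lra(v/x)t\qquad
  \delta_\one(\star,u)\lra u\qquad
  \delta_\otimes(v\otimes v',xy.u)\lra(v/x,v'/y)u
\]
These rules preserve typing and denotation. Each variable occurs exactly once, so
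they decrease the size and preserve the number $\mu(t)$ of occurrences of
constants in $t$. This number includes the occurrences inside $\ctrl$ and $\case$.

As the free variables of a job have type $\Q$, a value of type $\one$ is $\star$, a
value of a tensor type is a pair, and a value of a function type is an abstraction
or a constant. Hence an irreducible job is a value or has the form $\E\{c\,v\}$. A
value of a data type is a tuple of variables and stars. We call $c\,v$ a
\emph{call}. A \emph{node} is a job or a call, tagged as such.

\begin{definition}[Children of a node]\label{children}
  A job is first reduced to its irreducible form.
  \begin{enumerate}
    \item If this form is a value, the job has no child. It denotes a permutation
      of qubits.
    \item If it is $\E\{c\,v\}$, the children are the call $c\,v$ and the job
      $\E\{\vec y\}$, where $\vec y$ is a tuple of fresh variables and stars of the
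      type of $c\,v$. If they denote $T_1$ and $T_2$, the job denotes
      $T_2(T_1\otimes\id)$.
    \item The children of the call $\ctrl(t,u)\,(q\otimes v)$ are the jobs $t\,v$
      and $u\,v$. If they denote $T_0$ and $T_1$, the call denotes
      $\ket0\bra0\otimes T_0+\ket1\bra1\otimes T_1$.
    \item The children of the call $\case(t,u)\,(q\otimes v)$ are the jobs $t\,v$
      and $u\,v$. The call denotes $\bra0\otimes T_0+\bra1\otimes T_1$, and
      $T_0^\dagger T_1=0$.
    \item The children of the call
      $W_{D_1,\dots,D_r}(v_1\otimes\dots\otimes v_r\otimes p)$ are the jobs
      $v_j\,\vec y_j$, where $\vec y_j$ is a fresh tuple of type $I_j$. They denote
      maps $g_j:I_j\otimes X_j\to O_j\otimes D_j$, where $X_j$ consists of the free
      variables of $v_j$. The call denotes $W[g_1,\dots,g_r]$.
  \end{enumerate}
\end{definition}

The stated denotations follow from the linearity of the interpretation in each
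subterm.

\begin{definition}[Measure of a node]
  Let $\rho\geq2$ bound the number of slots of the processes in $\W$. The measure
  $\nu$ of a job $t$ is $(\rho+2)\mu(t)+1$, and that of a call $t$ is
  $(\rho+2)\mu(t)-1$.
\end{definition}

\begin{lemma}[Unfolding]\label{unfolding}
  The children of a node can be computed in polynomial time, and they are no
  larger than the node. A node of size $s$ has at most $s$ input qubits and $s$
  output qubits. Let $\nu$ be the measure of the node, and $\nu_j$ those of its
  children. Then $1+\nu_j\leq\nu$ for all $j$ and, except for a call of $\ctrl$,
  \[
    1+\sum_j\nu_j\leq\nu
  \]
\end{lemma}

\begin{proof}
  Reduction decreases the size, and each fresh tuple is no larger than the
  proposition written on the constant that disappears. This proves the first claim.

  In case 2, the constants are divided between the two children, and
  $1+\nu_1+\nu_2=\nu$. In case 3, each child has at most $\mu-1$ constants. In
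  case 4, the value $v$ has a data type, so it contains no constant. Thus, in cases
  4 and 5, there are at most $\rho$ children, with $\mu-1$ constants altogether, and
  $1+\sum_j\nu_j\leq1+(\rho+2)(\mu-1)+\rho=\nu$.

  The inputs of a node occur in it as variables. The outputs of a call occur in the
  proposition of its constant. Those of a job are those of a value or of its second
  child, and we conclude by induction on $\nu$.
\end{proof}

\begin{theorem}[Isometry]\label{isometry}
  Every node denotes an isometry. Hence so does every closed proof of
  $D\multimap D'$.
\end{theorem}

\begin{proof}
  By induction on $\nu$, following Definition~\ref{children}. We use
  $T_0^\dagger T_1=0$ in case 4, and Definition~\ref{process} in case 5. A closed
  proof $t$ of $D\multimap D'$ denotes the same map as the job $t\,\vec x$.
\end{proof}

\section{Linear systems}
\label{secsystems}

\subsection{Cost of a system}

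We describe a map $T$ by linear equations that relate an input $x$, an output $y$,
and some internal unknowns $z$. The solution need not be unique, and the equations
may be ill-conditioned. We only ask that there be a short solution, and that an
approximate solution have approximately the right output.

\begin{definition}[System]\label{system}
  Let $T:H\to H'$ be linear and $R\geq1$. A \emph{system of cost $R$} for $T$ is a
  linear map $L$ from $H\oplus Z\oplus H'$ to a Hilbert space, where $Z$ is a Hilbert
  space, such that
  \begin{enumerate}
    \item[(i)] for all $x$, there exists $z$ with $L(x,z,Tx)=0$ and
      $\|z\|^2\leq R\|x\|^2$;
    \item[(ii)] for all $x,z,y$, we have $\|y-Tx\|\leq\sqrt R\,\|L(x,z,y)\|$.
  \end{enumerate}
  The vector $L(x,z,y)$ is the \emph{residual}.
\end{definition}

The single equation $y=Tx$, that is $L(x,y)=y-Tx$, is a system of cost $1$. We
use it only when $T$ is \emph{elementary}: a permutation of qubits, or one of
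finitely many fixed matrices tensored with an identity.

To \emph{impose} $b=Ta$, when $T$ has a system $L$, is to add fresh unknowns $z$
and the equations $L(a,z,b)=0$. The residual of a collection of equations is the
direct sum of their residuals. We repeatedly use the Cauchy--Schwarz inequality in
the form
\begin{equation}\label{cs}
  \sum_k\sqrt{R_k}\,\|\ell_k\|\leq\Big(\sum_kR_k\Big)^{1/2}\,\Big\|\bigoplus_k\ell_k\Big\|
\end{equation}

\begin{lemma}[Closure]\label{closure}
  Let $T_0$ and $T_1$ have systems of costs $R_0$ and $R_1$, and norms at most $N$,
  where $N\geq1$. When they are defined, the following maps have systems:
  \begin{enumerate}
    \item $T_0\otimes\id$, of cost $R_0$;
    \item $T_1T_0$, of cost $N^2(R_0+R_1+1)$;
    \item $\ket0\bra0\otimes T_0+\ket1\bra1\otimes T_1$, of cost $\max(R_0,R_1)$;
    \item $\bra0\otimes T_0+\bra1\otimes T_1$, of cost $R_0+R_1+N^2$.
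  \end{enumerate}
\end{lemma}

\begin{proof}
  In cases 1 and 3, the map is an orthogonal direct sum, and we take the direct sum
  of the systems. Squared norms add in both (i) and (ii).

  In case 2, we take a new unknown $a$, and impose $a=T_0x$ and $y=T_1a$. The
  internal unknowns of the exact solution have squared norm at most
  $(R_0+N^2+N^2R_1)\|x\|^2$. For (ii), we have
  $\|y-T_1T_0x\|\leq\|y-T_1a\|+N\|a-T_0x\|$, and we apply \eqref{cs}.

  In case 4, write $x=\ket0\otimes x_0+\ket1\otimes x_1$. We take new unknowns $y_0$
  and $y_1$, impose $y_b=T_bx_b$ for $b=0,1$, and add the equation $y=y_0+y_1$. The
  internal unknowns of the exact solution have squared norm at most
  $\sum_b(R_b+N^2)\|x_b\|^2$. The error on $y$ is at most the sum of the errors in
  these three relations, and we apply \eqref{cs}.
\end{proof}

\subsection{From systems to circuits}

A circuit \emph{encodes} a matrix $M$ with factor $N$ if $M/N$ is the block of its
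matrix obtained by initialising some qubits to $\ket0$ and projecting some qubits
on $\ket0$. A matrix whose indices are words of polynomial length is
\emph{accessible} if each row and each column has a bounded number of non-zero
entries, these entries are bounded, and their places and values can be computed in
polynomial time.

We use the following results of Gily\'en, Su, Low and Wiebe \cite{GSLW}. Each
construction is effective. It holds up to an error $\delta$, at the price of a
factor polynomial in $\log(1/\delta)$.
\begin{enumerate}
  \item[(a)] An accessible matrix has an encoding of polynomial size and constant
    factor. Encodings of sums, products and adjoints are obtained from encodings
    of the operands, with the factors respectively added, multiplied and unchanged.
  \item[(b)] If $M$ is encoded with factor $N$ and is invertible, with singular
    values at least $\sigma$, then $M^{-1}$ can be encoded with factor
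    $O(1/\sigma)$, with $O(N/\sigma)$ uses of the encoding of $M$ and of its inverse.
  \item[(c)] If $M$ is encoded with factor $N$ and $M^\dagger M\geq\sigma^2$, then
    the isometry $M(M^\dagger M)^{-1/2}$ can be encoded with factor $1$, with
    $O(N/\sigma)$ such uses.
\end{enumerate}

\begin{lemma}[Solving a system]\label{solving}
  Suppose that an isometry $T$ between qubit registers has an accessible system of
  cost $R$. Then, for $0<\varepsilon<1$, one can construct, in time polynomial in
  $R$, in $1/\varepsilon$ and in the access time, a circuit $U$ such that, for all
  unit vectors $x$,
  \[
    \big\|U(x\otimes\ket{0\dots0})-Tx\otimes\ket{0\dots0}\big\|\leq\varepsilon
  \]
\end{lemma}

\begin{proof}
  Write $L(x,z,y)=Jx-B(z,y)$, and let $\Pi$ be the projection $(z,y)\mapsto y$. For
  $\gamma>0$, let
  \[
    S=B^\dagger(BB^\dagger+\gamma^2)^{-1}J\qquad\qquad T'=\Pi S
  \]
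  Let $x$ be a unit vector. By (i), $Jx=Bu$ for some $u$ with $\|u\|^2\leq R+1$. The
  residual at $(x,Sx)$ is
  \[
    Jx-BSx=\gamma^2(BB^\dagger+\gamma^2)^{-1}Bu
  \]
  As $\gamma^2\sigma/(\sigma^2+\gamma^2)\leq\gamma/2$ for all $\sigma\geq0$, its norm
  is at most $\gamma\sqrt{R+1}/2$. By (ii), $\|T'-T\|\leq\gamma R$.

  Take $\gamma=\varepsilon^2/(16R)$. The matrices $B$, $J$ and $\Pi$ are accessible,
  and $BB^\dagger+\gamma^2\geq\gamma^2$. By (a) and (b), we encode with factor
  $O(1/\gamma^2)$ a map $T''$ within $\eta=\varepsilon^2/8$ of $T$. Its singular values
  lie in $[1-\eta,1+\eta]$, so its isometric part is within $\eta$ of $T''$, and
  within $2\eta$ of $T$. By (c), we get a circuit $U$ whose block $M$ is within
  $\varepsilon^2/2$ of $T$. Finally,
  \[
    \big\|U(x\otimes\ket{0\dots0})-Tx\otimes\ket{0\dots0}\big\|^2
    =2-2\,\mathrm{Re}\langle Tx,Mx\rangle\leq\varepsilon^2 \qedhere
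  \]
\end{proof}

\section{Compilation}
\label{seccompilation}

\subsection{The system of a process}

Definition~\ref{process} presents $W[g_1,\dots,g_r]$ as a composition, so
Lemma~\ref{closure} gives it a system. But the vectors $\omega_j$ and the map $w$
have norms greater than $1$. The cost of each $g_j$ is thus multiplied by a
constant, and the total is exponential in the depth of nesting. We now remove this
constant for one slot of our choice, say the first.

Fix a process $W$ with $r\geq1$ slots, and isometries $g_2,\dots,g_r$. Let
\[
  H=P\otimes X_2\otimes\dots\otimes X_r\qquad\qquad
  H'=F\otimes Y_2\otimes\dots\otimes Y_r
\]
Let $K:H\otimes I_1\otimes O_1\to H'$ be the map that tensors its input with
$\omega_2,\dots,\omega_r$, applies $g_2,\dots,g_r$, and applies $w$. Define
$K_0:H\otimes I_1\to H'$ and $G:H\to H'\otimes I_1$ by
\[
  K_0\,\varphi=K(\varphi\otimes\ket{0\dots0})\qquad\qquad
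  G\,h=(K_0\otimes\id)(h\otimes\omega_1)
\]
Thus $G$ runs the process with a dummy answer in its first slot, and outputs the
question put to this slot.

\begin{lemma}[One slot]\label{oneslot}
  We have $K^\dagger K=K_0^\dagger K_0\otimes\id_{O_1}$, and $G$ is an isometry.
\end{lemma}

\begin{proof}
  Let $V_{io}\,h=K(h\otimes\ket i\otimes\ket o)$. An isometry $g:I_1\to O_1\otimes Y$
  is given by vectors $g_{io}=(\bra o\otimes\id)\,g\ket i$ of $Y$. We have
  $W[g,g_2,\dots,g_r]=\sum_{i,o}V_{io}\otimes g_{io}$, and this map is an isometry.
  Hence
  \begin{equation}\label{valid}
    \sum_{i,o,i',o'}M_{io,i'o'}\,V_{io}^\dagger V_{i'o'}=\id_H
  \end{equation}
  where $M_{io,i'o'}=\langle g_{io},g_{i'o'}\rangle$. As $g$ varies, $M$ ranges over
  all the positive semidefinite matrices such that
  $\sum_oM_{io,i'o}=\delta_{ii'}$.

  One of them is the positive definite matrix $M^0=\id/\dim O_1$. Perturbing $M^0$,
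  we see that the left-hand side of \eqref{valid} vanishes on every Hermitian matrix
  $M$ with $\sum_oM_{io,i'o}=0$ for all $i,i'$. By linearity, it vanishes on every
  complex matrix with this property. Therefore $V_{io}^\dagger V_{i'o'}$ is zero when
  $o\neq o'$, and does not depend on $o$ when $o=o'$. This is the first claim. With
  $M=M^0$, equation \eqref{valid} now reads $\sum_iV_{i0}^\dagger V_{i0}=\id_H$, which
  is the second.
\end{proof}

\begin{lemma}[System of a process]\label{processsystem}
  For each process $W$ with $r\geq1$ slots, there is a constant $C_W$ with the
  following property. If the isometries $g_1,\dots,g_r$ have systems of costs
  $R_1,\dots,R_r$, then $W[g_1,\dots,g_r]$ has a system of cost
  \[
    R_1+C_W(1+R_2+\dots+R_r)
  \]
  It consists of one copy of the system of $g_1$, three copies of that of each other
  $g_j$, all tensored with identities, and a bounded number of elementary equations.
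\end{lemma}

\begin{proof}
  Each of $G$, $K_0$ and $K$ is a composition of $g_2,\dots,g_r$, tensored with
  identities, and of a bounded number of elementary maps, whose norms depend only on
  $W$. By Lemma~\ref{closure}, each has a system of cost $R'=C'(1+R_2+\dots+R_r)$,
  where $C'$ depends only on $W$. In the rest of the proof, we omit tensor products
  with identities.

  The input and the output are $x\in H\otimes X_1$ and $y\in H'\otimes Y_1$. We take
  three new unknowns
  \[
    a\in H'\otimes I_1\otimes X_1\qquad
    b\in H'\otimes O_1\otimes Y_1\qquad
    \varphi\in H\otimes I_1\otimes O_1\otimes Y_1
  \]
  and we impose
  \begin{equation}\label{four}
    a=Gx\qquad\quad b=g_1a\qquad\quad b=K_0\varphi\qquad\quad y=K\varphi
  \end{equation}
  Let $\varphi^*=g_1(x\otimes\omega_1)$, where $g_1$ acts on the second half of
  $\omega_1$ and on $X_1$. By definition, $K\varphi^*=W[g_1,\dots,g_r]\,x$. As $K_0$ and
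  $g_1$ act on disjoint registers, we also have
  \begin{equation}\label{commute}
    K_0\varphi^*=g_1Gx
  \end{equation}

  For (i), take $a=Gx$, $b=g_1a$ and $\varphi=\varphi^*$. By \eqref{commute}, the
  relations \eqref{four} hold with $y=W[g_1,\dots,g_r]\,x$. By Lemma~\ref{oneslot},
  $\|a\|=\|b\|=\|x\|$. Moreover $\|\varphi\|^2=d\|x\|^2$, where $d=\dim I_1$. Adding the
  internal unknowns of the four systems, we get a squared norm at most
  \[
    (2+d+R'+R_1+2dR')\,\|x\|^2
  \]

  For (ii), let all the unknowns be arbitrary, and put
  \[
    e_1=a-Gx\qquad e_2=b-g_1a\qquad e_3=b-K_0\varphi\qquad e_4=y-K\varphi
  \]
  By \eqref{commute}, $K_0(\varphi-\varphi^*)=g_1e_1+e_2-e_3$. By Lemma~\ref{oneslot},
  $\|K(\varphi-\varphi^*)\|=\|K_0(\varphi-\varphi^*)\|$. Therefore
  \[
    \|y-K\varphi^*\|\leq\|e_4\|+\|K_0(\varphi-\varphi^*)\|
    \leq\|e_1\|+\|e_2\|+\|e_3\|+\|e_4\|
  \]
  We bound each $\|e_k\|$ with the property (ii) of its system. By \eqref{cs}, the
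  property (ii) holds with the constant $R_1+3R'$.
\end{proof}

\begin{remark}
  The equations \eqref{four} do not force $\varphi$ to be $\varphi^*$. They determine
  it only up to the kernel of $K_0$, and with no useful stability. This is harmless,
  because $K$ loses exactly the information that $K_0$ loses. Computing $\varphi^*$
  would require applying $g_1$ to a vector of norm $\sqrt d\,\|x\|$, and this is the
  factor that we avoid.
\end{remark}

\subsection{The system of a proof}

We associate a system to each node, by induction on its measure.

First, we \emph{guard} the system of each child. That is, we tensor it with the
identity on the qubits that the child does not use, and we compose it on both sides
with the permutations, possibly trivial, that put its qubits in place. By
Theorem~\ref{isometry} and Lemma~\ref{closure}, this increases its cost by at most
$4$. The guards also give the child an input and an output unknown of its own.

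We then follow Definition~\ref{children}. In case 1, and for a process with no slot,
we take one elementary equation. In cases 2, 3 and 4, we use the items 2, 3 and 4 of
Lemma~\ref{closure}, with $N=1$. In case 5, we use Lemma~\ref{processsystem}, where
the role of the first slot is played by the first child of maximal measure.

\begin{lemma}[Cost]\label{cost}
  There are constants $C$ and $\alpha$, depending only on $\W$, such that the system
  of a node of measure $\nu$ has cost $C\nu^\alpha$.
\end{lemma}

\begin{proof}
  Let $R_j$ be the costs of the systems of the children. For a suitable constant
  $C\geq2$, the construction gives the following costs:
  \[
    \begin{array}{ll}
      C&\text{if there is no child,}\\
      R_j+R_k+C&\text{in cases 2 and 4, where $j,k$ are the two children,}\\
      \max_jR_j+C&\text{in case 3,}\\
      R_1+C+C\sum_{j\geq2}R_j\quad&\text{in case 5, where $\nu_1$ is maximal.}
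    \end{array}
  \]
  Take $\alpha=1+\lceil\log_2C\rceil$. By induction, we may take $R_j=C\nu_j^\alpha$. In
  the first three lines, the result follows directly from Lemma~\ref{unfolding}. In the
  last one, for $j\geq2$, we have $\nu_j\leq\nu_1$ and $\nu_1+\nu_j\leq\nu$, so
  $\nu_j\leq\nu/2$. Thus
  \[
    C\nu_j^\alpha\leq C(\nu/2)^{\alpha-1}\nu_j\leq\nu^{\alpha-1}\nu_j
  \]
  and the cost is at most
  $C\nu^{\alpha-1}\big(\nu_1+1+\sum_{j\geq2}\nu_j\big)\leq C\nu^\alpha$.
\end{proof}

Because of $\ctrl$, the system may have exponentially many vector unknowns. It is
never written down.

\begin{lemma}[Access]\label{access}
  The system of a job of size $s$ is accessible, in time polynomial in $s$.
\end{lemma}

\begin{proof}
  The system is assembled along a tree, in which a call of a process has one child for
  its chosen slot and three for each other slot. By Lemma~\ref{unfolding}, this tree has
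  depth $O(s)$ and all its nodes have size at most $s$. A position in it is thus a word of
  length $O(s)$ over a fixed alphabet. The node at a given position, and the arrangement
  of its qubits, are computed in polynomial time by descending from the root. The choice
  of a slot only requires counting constants.

  Each position has a bounded number of vector unknowns and vector equations, counting
  the guards of its children. They are vectors on $O(s^2)$ qubits, since each level of
  the tree adds $O(s)$ unused qubits. We name a coordinate by a position, a label and a
  bit string, padded to a fixed polynomial length. Words that name nothing give zero rows
  and columns.

  Each vector equation is elementary or has the form $y=y_0+y_1$, possibly after fixing
  the value of a control qubit in its unknowns. Thanks to the guards, each unknown occurs
  in a bounded number of equations, which belong to its own position or to an adjacent
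  one. Hence each row and each column has a bounded number of non-zero entries, and we
  find them by examining these positions. Their values belong to a fixed finite set of
  efficiently computable numbers.
\end{proof}

\subsection{Compilation}

\begin{theorem}[Compilation]\label{compilation}
  Let $\W$ be a finite set of processes with efficiently computable coefficients. There
  is a classical algorithm that takes a closed proof $t$ of $D\multimap D'$ in the
  $\LW$-calculus and a number $0<\varepsilon<1$, and returns a circuit $U$ of one- and
  two-qubit gates such that, for all unit vectors $x$,
  \[
    \big\|U(x\otimes\ket{0\dots0})-\sem t\,x\otimes\ket{0\dots0}\big\|\leq\varepsilon
  \]
  Its running time is polynomial in $1/\varepsilon$ and in the sizes of $t$ and $D$.
\end{theorem}

\begin{proof}
  Let $s$ be the size of the job $t\,\vec x$. Its measure is $O(s)$. By
  Theorem~\ref{isometry}, it denotes an isometry. By Lemmas~\ref{cost} and~\ref{access},
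  it has an accessible system of cost $O(s^\alpha)$. We conclude with
  Lemma~\ref{solving}.
\end{proof}

A family of closed proofs of data propositions, generated in polynomial time from an
input word, \emph{decides} a language if measuring the first qubit of the denoted vector
gives the right answer with probability at least $2/3$.

\begin{corollary}\label{bqp}
  If $\W$ contains the state $\ket0$ and the gates NOT, Hadamard and Toffoli, the
  languages decided in the $\LW$-calculus are exactly those of $\BQP$, whatever the other
  processes in $\W$. The same holds without $\case$.
\end{corollary}

\begin{proof}
  A circuit on these gates is expressed by a proof of polynomial size, without $\case$,
  and such circuits decide all of $\BQP$. Conversely, apply Theorem~\ref{compilation} with
  $D=\one$ and $\varepsilon=1/100$, and take a majority vote.
\end{proof}

\begin{corollary}[Black boxes]\label{blackbox}
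  Theorem~\ref{compilation} still holds if the proof contains constants
  $U_k:D_k\multimap D_k$ that denote unknown unitaries, and the circuit may call
  controlled $U_k$ and $U_k^\dagger$.
\end{corollary}

\begin{proof}
  Treat each $U_k$ as a process with no slot. Its equation has cost $1$, so
  Lemma~\ref{cost} is unchanged. Because of the guards, such an equation involves only
  internal unknowns of the root. The matrix $B$ is now the sum of an accessible matrix
  and of terms $M_k(U_k\otimes\id)M'_k$. Here the accessible matrices $M'_k$ and $M_k$
  select the unknowns and the equations that involve $U_k$, and put the qubits in place.
  By (a), $B$ has an encoding of polynomial size and factor, which suffices for the proof
  of Lemma~\ref{solving}.
\end{proof}

\begin{remark}
  By Corollary~\ref{blackbox}, a process with many slots that is assembled from fixed
  ones by a proof of polynomial size gives no superpolynomial advantage in query
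  complexity over circuits with controlled and inverse queries. By
  Corollary~\ref{bqp}, the processes used in \cite{Shmueli} to solve $\NP$ cannot be
  assembled in this way in polynomial time, unless $\NP\subseteq\BQP$.
\end{remark}

\section{Orthogonal sums that share a function}
\label{seclower}

In Figure~\ref{rules}, the rule for $\ctrl$ accepts any proposition $A$, but the rule for
$\case$ accepts only data. Consider the \emph{extended calculus}, with the rule
\[
  \frac{\vdash t:A\multimap D\qquad\vdash u:A\multimap D\qquad\sem t^\dagger\sem u=0}
       {\vdash\case(t,u):\Q\otimes A\multimap D}
\]
Its side condition says that every output of $t$ is orthogonal to every output of $u$,
whatever their arguments. This is the most demanding way to read orthogonality for open
proofs, so the lower bound below also applies to more liberal readings.

Theorem~\ref{isometry} still holds, with the same proof, since the measure of each child
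is smaller than that of its parent. But Lemma~\ref{cost} no longer follows. The constants
of the shared argument now occur in both children, and the costs of these children are
added. No other compiler can avoid this.

We assume that $\W$ contains the gates of Corollary~\ref{bqp}, and we write $\Q^n$ for a
tensor product of $n$ copies of $\Q$. For a function $f:\{0,1\}^n\to\{0,1\}^l$, let $U_f$
be the unitary $\ket x\ket y\mapsto\ket x\ket{y\oplus f(x)}$.

\begin{lemma}[Erasure]\label{erasure}
  There is a term $e(U_f)$, of size polynomial in $n$ and $l$, which for every injective
  $f$ is a closed proof in the extended calculus, and denotes
  \[
    \ket x\mapsto\ket{0^n}\otimes\ket{f(x)}^{\otimes n}
  \]
  The branches of each of its constants $\case$ share one function between data
  propositions, and some qubits.
\end{lemma}

\begin{proof}
  Let $D_0=\Q^n$ and $D_j=D_{j-1}\otimes\Q^l$. For $1\leq j\leq n$ and $b\in\{0,1\}$, we
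  define a closed proof
  \[
    t_{j,b}:\big((\Q^n\multimap D_{j-1})\otimes\Q^{n-1}\big)\multimap D_j
  \]
  It receives a function $g$ and $n-1$ qubits. It inserts a new qubit $\ket b$ in
  position $j$, which gives a register $\ket x$ with $x_j=b$. It computes $\ket{f(x)}$ in
  $l$ new qubits, using $U_f$, and applies $g$ to $\ket x$. Finally, if $b=1$, it negates
  the $j$-th qubit of the result of $g$. Writing $N_j$ for this negation, its output is
  \[
    N_j^{\,b}\,g\ket x\otimes\ket{f(x)}
  \]
  As $f$ is injective, the last register of $t_{j,0}$ and that of $t_{j,1}$ lie in
  orthogonal subspaces, whatever $g$ and the qubits. So $\case(t_{j,0},t_{j,1})$ is a
  proof.

  Let $s_j$ be the proof of $(\Q^n\multimap D_{j-1})\multimap(\Q^n\multimap D_j)$ that
  takes $g$ and $n$ qubits, and calls this constant with the $j$-th qubit as control. Then
  \[
    \sem{s_j}(g)\,\ket x=N_j^{\,x_j}\,g\ket x\otimes\ket{f(x)}
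  \]
  By induction on $j$, the proof $s_j\,(\dots(s_1\,\lambda z.z))$ maps $\ket x$ to
  $\ket{0^jx_{j+1}\dots x_n}\otimes\ket{f(x)}^{\otimes j}$. We take $j=n$.
\end{proof}

\begin{theorem}[Lower bound]\label{lower}
  In the extended calculus, there are terms of size polynomial in $n$, with two black
  boxes, for which every circuit that approximates the denotation within $1/100$, whenever
  the term is a proof, makes $\Omega(2^{n/3})$ calls to the black boxes.
\end{theorem}

\begin{proof}
  In the set equality problem, one is given two injective functions
  $f,f':\{0,1\}^n\to\{0,1\}^{2n}$ whose images are either equal or disjoint, and one must
  decide which is the case. Zhandry proved that a bounded-error quantum algorithm for this
  problem makes $\Omega(2^{n/3})$ queries \cite{Zhandry}.

  Consider the proof that applies each of $e(U_f)$ and $e(U_{f'})$ to the uniform
  superposition. The two resulting vectors are equal if the images are equal, and
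  orthogonal if they are disjoint. A swap test accepts with probability $1$ in the first
  case and $1/2$ in the second. Hence a constant number of runs of a circuit that
  approximates this proof solves set equality.
\end{proof}

\begin{remark}
  If $f$ is given by a circuit, $U_f$ can be replaced by a proof, whose work qubits are
  returned to $\ket0$ and appended to the last register. A polynomial-time compiler for
  the extended calculus would therefore let a quantum computer estimate the overlap of the
  images of two injective functions. In particular, it would decide isomorphism of rigid
  graphs \cite{ATS}.
\end{remark}

\section{Conclusion}

Orthogonality was proposed as the condition under which the rule sum should be allowed in
a quantum proof language. It ensures that proofs express isometries, but whether these
isometries can be run depends on what the premises share. If they share only data, the
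semantic condition itself is enough, and no witness of orthogonality is needed. If they
share functions, keeping the control qubit is enough, whereas orthogonality alone is not.

Within these limits, causal order plays no role in complexity. Any finite set of process
matrices can be added to the logic, and its proofs remain polynomial-time quantum programs.

Although our proofs use functions of all orders, our constants take functions on data and
return data. We do not know whether Theorem~\ref{compilation} extends to constants of the
third order, or to constants that return a pair of correlated functions. Such constants
let several parts of a proof depend on the same computation, and the division into a
largest argument and smaller ones is then lost.

\end{document}
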